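\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\BM}{\mathbb{B}}
\newcommand{\one}{{\bf 1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Fb}{\bar F}

\title{Clustering of large deviations in short-memory moving averages:
from power-like to nearly exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
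In a short memory moving average process with regularly varying noise,
a large deviation of a sum of $n$ consecutive observations belongs to a
cluster of about $n$ such deviations. With exponentially light noise
the cluster is finite. We determine the cluster in between, for
real-valued processes with arbitrary summable coefficients of nonzero
sum and smooth subexponential tails, from power-like to nearly
exponential. A single formula approximates the joint law of the two
ends of the cluster, uniformly. It gives a necessary and sufficient
condition for the known heavy-tailed limit to hold, and it identifies
the limits that replace it. One noise variable causes the large
deviation throughout this range. Nevertheless, the known limit fails
from the Weibull index $1/2$ on, and for some coefficients it fails
already for lognormal noise.
\end{abstract}

\section{Introduction}

A rare event in a stationary process is seldom alone, and the length of
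the run to which it belongs can matter more than the event itself. For
large deviations of sample means, two pictures of such a run are known.
When the tails are exponentially light, all the noise variables shift a
little (the ``conspiracy principle''), and the run has a bounded length.
When the tails are power-like, one noise variable is huge (the
``catastrophe principle''), and the run lasts for as long as that
variable stays in the sample.

The catastrophe principle reaches far beyond power-like tails, so one
might expect the second picture to do the same. We show that it does
not. We find exactly when it persists, and we describe the cluster when
it breaks down.

Let
\begin{equation}\label{e:MA}
X_k=\sum_{i=-\infty}^\infty A_iZ_{k-i},\quad k\in\bbz,
\end{equation}
where $(Z_i)$ are i.i.d.\ real random variables with zero mean, law $F$
and tail $\Fb(x)=P(Z_0>x)$. The real coefficients satisfy the short
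memory assumption
\begin{equation}\label{e:coef}
\sum_i|A_i|<\infty,\qquad \cA:=\sum_iA_i>0 .
\end{equation}
A negative sum is reduced to a positive one by changing the signs of
the coefficients and of the noise. Fix $\vep>0$, and put
\[
S_j^n=\sum_{k=j}^{j+n-1}X_k,\qquad B_j=B_j(n)=\{S_j^n>n\vep\},\quad j\in\bbz .
\]
The two ends of the cluster containing $B_0$ are
\[
J_n^+=\inf\{j>0:\,B_j\text{ fails}\},\qquad
J_n^-=\sup\{j<0:\,B_j\text{ fails}\}.
\]
Theorem 2.2 of \cite{WS25}, applied to a half-line, says the following.
If $\Fb$ is regularly varying with index $-\alpha<-1$, and
$P(Z_0<-x)/\Fb(x)$ has a finite limit, then, given $B_0$,
\begin{equation}\label{e:WS}
(J_n^+/n,\,-J_n^-/n)\Rightarrow(U,1-U),
\end{equation}
with $U$ standard uniform. Regularly varying noise with long memory is
treated in \cite{WS26}. Noise with all exponential moments is treated in
\cite{CS24,CS23}. The first of these two papers notes that clustering
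must change as the tails become heavier, and leaves the full discussion
open. We know of no earlier description of the cluster for tails between
the two classes.

Two effects, both invisible under regular variation, decide the
outcome. Let $h$ be the hazard rate of the noise. Given $B_0$, the sum
exceeds $n\vep$ only by an amount of order $1/h(n)$. First, the ordinary
noise variables that enter and leave the sample use up this margin in
about $h(n)^{-2}$ steps. Second, the weight of the exceptional variable
changes as the sample moves, and a change of order $1/(nh(n))$ uses up
the margin as well. Our main theorem accounts for both effects at once.

The probability of the single event $B_0$ has a long history. In the
i.i.d.\ case we refer to \cite{Nagaev69} and \cite{DDS08}. The truncated
exponential tilting used below, with an equation that divides the
deviation between the largest term and the rest, goes back to the first
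of these papers. For weighted sums and linear processes see
\cite{GRR14} and \cite{MR21}. The role of the largest weight is familiar
from \cite{Rootzen86}. The condition $\sqrt n\,h(n)\to0$ is the square
root insensitivity of \cite{AKS99} and \cite{JM04}. Total variation
descriptions of an i.i.d.\ sample given a large sum are due to
\cite{AL11}, and \cite{AGL13} describe the shift and the Brownian
fluctuations of the remaining variables for stretched exponential
tails. Proposition \ref{p:tv} below adapts these ideas to the weights of
a moving average.

\begin{remark}
The theorems of \cite{WS25} allow vector-valued noise and general
failure sets. We extend the range of the tails in the setting of
\cite{CS24}: dimension one and a half-line. We do not treat
vector-valued noise. For regularly varying noise we use \eqref{e:WS}
rather than prove it again.
\end{remark}

Throughout, $C$ is a finite positive constant that may change from line
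to line and does not depend on $n$ or on the indices. Inequalities
involving $n$ are meant for all large $n$. Standard facts on regular
variation can be found in \cite{BGT}.

Section \ref{s:main} states the results, and Section \ref{s:prelim}
collects preliminary estimates. The key proposition is proved in Section
\ref{s:prop}, the main theorem in Section \ref{s:thm1}, and its
consequences in Section \ref{s:thm2}. The Appendix contains the proof of
one technical lemma.

\section{Main results}\label{s:main}

We assume \eqref{e:coef} and the following throughout.

\begin{assumption}\label{a:tail}
$P(Z_0<-x)=O(\Fb(x))$ and $\Fb(x)\sim e^{-Q(x)}$ as $x\to\infty$, where
$Q$ is twice continuously differentiable near infinity. The function
$h=Q'$ satisfies
\[
h(x)\to0,\qquad xh(x)\to\alpha\in(1,\infty],
\]
and $-h'$ is positive and regularly varying with index $\beta-2$, for
some $\beta\in[0,1]$. If $\alpha<\infty$, we also assume that
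$P(Z_0<-x)/\Fb(x)$ converges.
\end{assumption}

By the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, the case
$\alpha<\infty$ is exactly the setting of \eqref{e:WS}. The case
$\alpha=\infty$ contains the centered lognormal laws ($\beta=0$), the
centered Weibull laws of any index $0<\beta<1$, and nearly exponential
tails such as $Q(x)=x/(\log x)^p$, $p>0$ ($\beta=1$). In that case all
moments are finite, and we write $\sigma^2=EZ_0^2$.

The sums can be written as
\[
S_j^n=\sum_i\gamma_{i-j,n}Z_i,\qquad \gamma_{in}=\sum_{k=-i}^{n-i-1}A_k .
\]
Let $b_m=\sum_{k\le m}A_k$, and define
\begin{equation}\label{e:g}
g=\sup_m\max(b_m,\cA-b_m),\quad a=\frac{\cA}{g}\in(0,1],\quad
g_n=\max_i\gamma_{in},\quad c_i=\frac{\gamma_{in}}{g_n},\quad
x_n=\frac{n\vep}{g_n}.
\end{equation}
We will see that $g_n\to g$. The location of the exceptional noise
variable will be described by the probabilities
\begin{equation}\label{e:pi}
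\pi_i=\frac{\Fb(u_n/c_i)\one(c_i>0)}{\sum_{r:\,c_r>0}\Fb(u_n/c_r)},\quad i\in\bbz .
\end{equation}
Here $u_n=x_n$ if $h(n)\log n\to0$, which covers all $\beta<1$. Then
$\pi_i$ is proportional to $P(\gamma_{in}Z_0>n\vep)$ for positive
weights. In the remaining case $u_n$ is the corrected level
$y_n\sim x_n$ of \eqref{e:fix} below. We suppress the dependence of
$c_i$ and $\pi_i$ on $n$.

The ordinary noise variables will be described by
\[
W(t)=\BM(t)-|t|/2,\quad t\in\mathbb R,
\]
where $\BM$ is a two-sided standard Brownian motion, run at the speed
\[
\kappa_n=2\sigma^2a^2h(x_n)^2\ \text{ if }\alpha=\infty,\qquad
\kappa_n=0\ \text{ if }\alpha<\infty .
\]

\begin{theorem}\label{t:main}
For integers $k,l\ge0$ let
\[
H_n(k,l)=\sum_{i\in\bbz}E\min_{-l\le j\le k}\pi_{i-j}\,e^{W(\kappa_nj)} .
\]
Then
\[
\lim_{n\to\infty}\ \sup_{k,l\ge0}\
\bigl|P(J_n^+>k,\,J_n^-<-l\mid B_0)-H_n(k,l)\bigr|=0 .
\]
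\end{theorem}

\begin{remark}
Let $I$ have the law $(\pi_i)$ and let $\cE$ be standard exponential,
with $I,\cE,W$ independent. The theorem says that the cluster is
distributed approximately as the run, around $0$, of those $j$ for which
\[
\cE+W(\kappa_nj)+\log(\pi_{I-j}/\pi_I)>0 .
\]
The three terms are the overshoot, the ordinary noise, and the changing
weight of the exceptional variable.
\end{remark}

Our second result determines the exact range of validity of
\eqref{e:WS}. Call the weights \emph{flat} if
\begin{equation}\label{e:flat}
\liminf_{n\to\infty}\ n\min_{\eta n\le i\le(1-\eta)n}\pi_i\ \ge1
\quad\text{for every }0<\eta<1/2 .
\end{equation}

\begin{theorem}\label{t:iff}
(a) The convergence \eqref{e:WS} holds if and only if
$\sqrt n\,h(n)\to0$ and the weights are flat.

(b) If $A_k\ge0$ for all $k$, then the weights are flat if and only if
\begin{equation}\label{e:dyadic}
nh(n)\sum_{n\le|k|<2n}A_k\to0 .
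\end{equation}
\end{theorem}

Both conditions in (a) hold automatically when $\alpha<\infty$. The next
three corollaries show what happens when one of them fails. Let
\[
T_\pm=\inf\{t>0:\,\cE+W(\pm t)\le0\}.
\]
The usual formula for Brownian passage times gives
$Ee^{-sT_+-tT_-}=2/(\sqrt{1+8s}+\sqrt{1+8t})$.

\begin{corollary}\label{c:flat}
Suppose that the weights are flat and $n\kappa_n\to\kappa\in[0,\infty]$.
If $\kappa<\infty$, then, given $B_0$,
\[
(J_n^+/n,\,-J_n^-/n)\Rightarrow
\bigl(\min(U,T_+/\kappa),\ \min(1-U,T_-/\kappa)\bigr),
\]
where $U$ is independent of $(T_+,T_-)$ and $T_\pm/0=\infty$. If
$\kappa=\infty$, then, given $B_0$,
\[
(\kappa_nJ_n^+,\,-\kappa_nJ_n^-)\Rightarrow(T_+,T_-).
\]
\end{corollary}

\begin{remark}
Take finitely many nonnegative coefficients. For Weibull noise the
cluster has size of order $n^{\min(1,2-2\beta)}$, and \eqref{e:WS} holds
exactly when $\beta<1/2$. For $Q(x)=x/\log x$ the size is of order
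$(\log n)^2$. The process $\cE+W$ is that of \cite{Pickands69}. It also
appears in Theorem 2 of \cite{CS24}, for light tails, when first
$n\to\infty$ and then $\vep\to0$. Thus the cluster takes on its
light-tailed shape while the deviation is still caused by one variable.
\end{remark}

Slowly decaying coefficients produce a third scale.

\begin{corollary}\label{c:power}
Suppose that $h(x)\sim h_*x^{\beta-1}$ with $0<\beta<1$. Let $A_k=0$ for
$k<0$, $A_0>0$, $A_k\ge0$, and $A_k\sim A_*k^{-1-\rho}$ as $k\to\infty$,
with $A_*,\rho>0$. Put
\[
\zeta=\min(1,\ 2-2\beta,\ 1-\beta+\rho).
\]
Given $B_0$, the vector $n^{-\zeta}(J_n^+,-J_n^-)$ converges weakly to a
vector with a.s.\ positive and finite coordinates. If
$\rho<\min(\beta,1-\beta)$, these coordinates are independent and
exponential with the rate $\theta=h_*A_*\vep^\beta\cA^{-1-\beta}$.
\end{corollary}

The other limits in this corollary are identified in its proof. Finally,
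coefficients of both signs can make the cluster bounded.

\begin{corollary}\label{c:bounded}
Suppose that $b_m\notin[0,\cA]$ for some $m$, and that
$xh(x)/\log x\to\infty$ (as is the case if $\beta>0$). Then
$P(J_n^+-J_n^-\le N\mid B_0)\to1$ for some constant $N$.
\end{corollary}

\begin{remark}
Lognormal noise is on the boundary of Corollary \ref{c:bounded}. Let
$Z_0+\sqrt e$ be standard lognormal and $X_k=Z_k-(1-a)Z_{k-1}$, $0<a<1$.
The positive weights are $c_0=\dots=c_{n-2}=a$ and $c_{n-1}=1$, and
\[
r_n:=(n-1)\frac{\Fb(n\vep/a)}{\Fb(n\vep)}
\sim n\,(n\vep)^{\log a}e^{-(\log a)^2/2}.
\]
Since $n\kappa_n\to0$, Theorem \ref{t:main} approximates
$P(J_n^+>k,J_n^-<-l\mid B_0)$ by $(1-(k+l)/n)_+\,r_n/(1+r_n)$ whenever
$k+l\ge1$. Hence \eqref{e:WS} holds if $a>1/e$, while for $a<1/e$ the
cluster consists of $B_0$ alone with probability tending to one. For
$a=1/e$ the limit is a mixture of the two, in which the first has the
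weight $1/(1+\vep\sqrt e)$.
\end{remark}

We end the section with the form of the catastrophe principle on which
the proofs rest. Let $\alpha=\infty$, $\delta=1/100$ and
$\tau=(1-\delta)x_n$. Define
\[
\phi_r(t)=E\bigl[e^{tc_rZ_0};\,|c_rZ_0|\le\tau\bigr],\qquad
\Lambda(t)=\sum_r\log\phi_r(t),
\]
\[
F_{r,t}(dz)=\phi_r(t)^{-1}e^{tc_rz}\one(|c_rz|\le\tau)\,F(dz).
\]
Lemma \ref{l:tilt} provides a solution $(\lambda_n,y_n)$, with
$y_n\sim x_n$, of the equations
\begin{equation}\label{e:fix}
\lambda_n=h(y_n),\qquad y_n=x_n-\Lambda'(\lambda_n),
\end{equation}
and we fix that solution. For $c_i>0$, let $P_i^*$ be the following law
of the noise. The variables $Z_r$, $r\ne i$, are independent with the
laws $F_{r,\lambda_n}$. Given these variables, $Z_i$ has the law $F$
conditioned on $B_0$.

\begin{proposition}\label{p:tv}
Let $\alpha=\infty$. The total variation distance between the
conditional law of $(Z_r)_{r\in\bbz}$ given $B_0$ and the mixture
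$\sum_i\pi_iP_i^*$ tends to $0$. Moreover,
\[
P(B_0)\sim e^{\Lambda(\lambda_n)-\lambda_n(x_n-y_n)}\sum_{i:\,c_i>0}\Fb(y_n/c_i).
\]
\end{proposition}

\section{Preliminary calculations}\label{s:prelim}

From now on we write $x,y,\lambda$ for $x_n,y_n,\lambda_n$. We begin
with the weights.

\begin{lemma}\label{l:weights}
We have $g_n\to g$, $-1+a/2\le c_i\le1$, $\sum_i|c_i|\le Cn$ and
$\sum_{i\notin[0,n)}|c_i|=o(n)$. For every $s>0$ there is $N$ such that
\begin{equation}\label{e:bulk}
|c_i-a\one(0\le i<n)|\le s\quad\text{whenever }\min(|i|,|i-n|)>N .
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma_{in}=b_{n-i-1}-b_{-i-1}$, we have, uniformly,
$\gamma_{in}=\cA-b_{-i-1}+o(1)$ for $i\le n/2$ and
$\gamma_{in}=b_{n-i-1}+o(1)$ for $i>n/2$. This gives $g_n\to g$ and
\eqref{e:bulk}. It also gives $c_i\ge a-1-o(1)$, because
$\min(b_m,\cA-b_m)\ge\cA-g$. Finally, each $A_k$ enters $n$ of the
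weights, and $\min(|k|,n)$ of these have $i\notin[0,n)$.
\end{proof}

In the next three lemmas $\alpha=\infty$. Put $D(z)=Q(z)-zh(z)$, so that
$D'(z)=z|h'(z)|$ and $(Q(z)/z)'=-D(z)/z^2$. By Karamata's theorem, $h$
is regularly varying with index $\beta-1$, the functions $Q$ and $D$ are
regularly varying with index $\beta$, and
\begin{equation}\label{e:RV}
\frac{z|h'(z)|}{h(z)}\to1-\beta,\qquad
\frac{z^2|h'(z)|}{D(z)}\to\beta,\qquad
\frac{D(z)}{\log z}\to\infty,\qquad \frac{Q(z)}{z}\to0 .
\end{equation}
For $\beta=0$ the third statement follows from $zD'(z)\sim zh(z)\to\infty$.
In particular, $n|h'(x)|\to0$ and $x^2|h'(x)|\le2D(x)\le2Q(x)$. Set
\[
s_0=D(x)/x,\qquad \bar\lambda=h(x)+(1+\delta/4)s_0=Q(x)/x+\delta s_0/4 .
\]
Then $\bar\lambda\to0$ and $\log n/n=o(s_0)$.

\begin{lemma}\label{l:tilt}
(a) Uniformly in $r$ and $|t|\le\bar\lambda$, we have $\phi_r(t)\to1$,
and $F_{r,t}$ has mean $\sigma^2tc_r+O(t^2+n^{-2})$, variance
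$\sigma^2+o(1)$ and a bounded fourth moment. Also,
$|\Lambda(t)|\le C(nt^2+1/n)$ and $|\Lambda'(t)|\le C(n|t|+1/n)$.

(b) The equations \eqref{e:fix} have a solution with
$0<\lambda<\bar\lambda$, $\lambda\sim h(x)$, $|x-y|\le Cnh(x)$ and
$\bar\lambda-\lambda\sim(1+\delta/4)s_0$.

(c) Under $\tilde P$ let all the $Z_r$ be independent with the laws
$F_{r,\lambda}$, and put $V_i=\sum_{r\ne i}c_rZ_r-(x-y)$. There is a
constant $C_1$ such that, for all $i$,
\[
\tilde EV_i^2\le Cn,\qquad \tilde Ee^{-\lambda V_i}\le2e^{C_1n\lambda^2},
\qquad \tilde Ee^{\chi(V_i)/2}\le C,
\]
where $\chi(v)=\min\bigl(v^2/(4C_1n),\,s_0|v|/2\bigr)$.
\end{lemma}

The proof is in the Appendix. We next compare the tails that correspond
to different weights. For $0<c\le1$ put $q_u(c)=Q(u/c)-Q(u)$. Since
$zh(z)\to\infty$,
\begin{equation}\label{e:rapid}
q_u(c)\ge\log(1/c)\inf_{z\ge u}zh(z)\ge2\log(1/c)
\end{equation}
for large $u$. Hence $\Fb(u/c)\le2c\Fb(u)$, and $\Fb(u/c)=o(\Fb(u))$ for
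each fixed $c<1$. For fixed $K>0$ let
\[
\cC_K=\{c\in(0,1]:\,q_y(c)\le K\log n\},\qquad R=\{i:\,c_i\in\cC_{16}\},
\qquad\Sigma(u)=\sum_{i\in R}\Fb(u/c_i).
\]
Some $c_i$ equals $1$, so $\Sigma(u)\ge\Fb(u)$.

\begin{lemma}\label{l:tails}
(a) Uniformly in $c\in\cC_K$ and $|v|\le y/2$,
\[
\frac{\Fb((y-v)/c)}{\Fb(y/c)}=e^{\lambda v+\psi+o(1)},\qquad
|\psi|\le3|h'(x)|v^2+C|v|\frac{\log n}{n}.
\]
(b) If $c\in(0,1]\setminus\cC_K$ and $y/2\le u\le2y$, then
$\Fb(u/c)\le2c\,n^{-K/8}\Fb(u)$.

(c) Let $\omega_i=\sup_{y/2\le u\le2y}P(c_iZ_0>u)/\Sigma(u)$. The sum of
$\omega_i$ over all $i$ with $i\notin R$ or $|c_i|\le a/3$ tends to $0$.

(d) We have $\sum_{i\in R}\pi_i\to1$, and
$\pi_i\sim\Fb(y/c_i)/\Sigma(y)$ uniformly over $i$ with $c_i\in\cC_K$.
There is $N$ such that $\sum_{i=-N}^{n+N}\pi_i\to1$.
\end{lemma}

\begin{proof}
By \eqref{e:RV}, $|(zh(z))'|\le2h(z)$ for large $z$. Therefore
\[
|\partial_uq_u(c)|=\frac1u\Bigl|\int_u^{u/c}(zh(z))'\,dz\Bigr|\le\frac{2q_u(c)}u .
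\]
It follows that for $y/2\le u\le2y$,
\begin{equation}\label{e:q}
q_y(c)/4\le q_u(c)\le4q_y(c),\qquad |q_u(c)-q_y(c)|\le Cq_y(c)|u-y|/n .
\end{equation}
For (a), write
\[
Q(y/c)-Q((y-v)/c)=Q(y)-Q(y-v)+q_y(c)-q_{y-v}(c).
\]
Apply \eqref{e:q} to the last two terms. Apply Taylor's formula to the
first two, using $h(y)=\lambda$ and $|h'|\le(4+o(1))|h'(x)|$ on
$[y/2,3y/2]$. For (b), average the bounds $q_u(c)\ge(K/4)\log n$ and
$q_u(c)\ge2\log(1/c)$.

We prove (c). By (b), the indices $i\notin R$ with $c_i>0$ contribute
$O(1/n)$. In particular, $\sum_{c_i>0}\Fb(u/c_i)\le2\Sigma(u)$. Put
$s=a/3$. At least $n/2$ of the $c_i$ exceed $2s$, so
$\Sigma(u)\ge(n/4)\Fb(u/(2s))$. If $0<|c_i|\le s$, then
\[
P(c_iZ_0>u)\le C\Fb(u/|c_i|)\le C|c_i|\Fb(u/s)=o(1)|c_i|\,\Sigma(u)/n ,
\]
so these indices contribute $o(1)$. By Lemma \ref{l:weights}, only a
bounded number of indices have $c_i<-s$, and each of them satisfies
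$P(c_iZ_0>u)\le C\Fb(u/(1-a/2))=o(\Fb(u))$.

The first and the last claims in (d) follow from (c) and
\eqref{e:bulk}. By the definition of $u_n$ and Lemma \ref{l:tilt}(b),
$|u_n-y|=o(n/\log n)$. So \eqref{e:q} gives
$\Fb(u_n/c)/\Fb(u_n)\sim\Fb(y/c)/\Fb(y)$ uniformly on $\cC_K$. The
denominator in \eqref{e:pi} is equivalent to $\Sigma(u_n)$, and hence to
$\Sigma(y)\Fb(u_n)/\Fb(y)$. The second claim follows.
\end{proof}

The next lemma is the source of the process $W$. The reduction to sums
of the noise variables is in the spirit of \cite{Hannan79}.

\begin{lemma}\label{l:inv}
Let $m=m_n\to\infty$ satisfy $m\le n$ and $m\lambda^2=O(1)$. Let
$0\le k_n,l_n\le m$ and $k_n+l_n\le n$. Under $\tilde P$, the variables
$\Delta_j=\sum_r(c_{r-j}-c_r)Z_r$ can be coupled, for each $n$, with
$\BM$ so that
\[
m^{-1/2}\max_{-l_n\le j\le k_n}
\bigl|\Delta_j-\sqrt2\sigma a\,\BM(j)+\sigma^2a^2\lambda|j|\bigr|\to0
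\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Let $\Xi_j=Z_j+\dots+Z_{j+n-1}$. Then $S_j^n=\sum_pA_p\Xi_{j-p}$, and so
\[
g_n\Delta_j-\cA(\Xi_j-\Xi_0)=\sum_pA_p\xi_{pj},\qquad
\xi_{pj}=(\Xi_{j-p}-\Xi_{-p})-(\Xi_j-\Xi_0).
\]
Each bracket is a difference of two sums of $|j|$ consecutive noise
variables, starting at points that do not depend on $j$. The variables
have bounded variances, and their means are $O(\lambda)=O(m^{-1/2})$.
Doob's inequality gives $\tilde E\max_{|j|\le m}|\xi_{pj}|\le C\sqrt m$,
uniformly in $p$. For fixed $p$, the variable $\xi_{pj}$ is a sum of at
most $4|p|$ terms $\pm Z_r$, with $r$ in a set of size $O(m)$. The bound
on the fourth moments then gives
$\tilde E\max_{|j|\le m}|\xi_{pj}|=O(m^{1/4})$. By dominated convergence,
\[
\tilde E\max_{|j|\le m}|\Delta_j-a(\Xi_j-\Xi_0)|=o(\sqrt m).
\]
Now $\Xi_j-\Xi_0$ equals $\sum_{r=0}^{j-1}(Z_{n+r}-Z_r)$ for $j>0$, and
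$\sum_{r=j}^{-1}(Z_r-Z_{n+r})$ for $j<0$. Since $k_n+l_n\le n$, all the
noise variables appearing here for $-l_n\le j\le k_n$ are distinct. We
thus have two independent random walks with independent steps, of
variance $2\sigma^2+o(1)$ and with bounded fourth moments. By Lemma
\ref{l:tilt}(a) and \eqref{e:bulk},
\[
\tilde E(\Xi_j-\Xi_0)=-\sigma^2a\lambda|j|+o(\lambda m)
\]
uniformly in $|j|\le m$, and $\lambda m=O(\sqrt m)$. Extend both centered
walks to $m$ steps by independent $N(0,2\sigma^2)$ steps. They satisfy
Lyapunov's condition, so the invariance principle for triangular arrays
and Skorokhod's representation give the coupling.
\end{proof}

We return to general $\alpha$, and study the function $H_n$. Put
$\Pi_n(m)=\sum_i\min_{i\le r\le i+m}\pi_r$. With the extrema taken over
$-l\le j\le k$, we have
\begin{gather}
\Pi_n(k+l)\,Ee^{\min W(\kappa_nj)}\le H_n(k,l)
\le\Pi_n(k+l)\,Ee^{\max W(\kappa_nj)},\label{e:H1}\\
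H_n(k,l)\le Ee^{\min W(\kappa_nj)} .\label{e:H2}
\end{gather}
The second bound comes from interchanging the sum and the minimum. If
$\alpha=\infty$, Lemma \ref{l:tails}(d) allows us to discard the
intervals with an endpoint outside $[-N,n+N]$. Thus, uniformly in
$0\le m\le n$,
\begin{equation}\label{e:window}
\Pi_n(m)\le o(1)+\sum_{i=-N}^{n+N-m}\ \min_{i\le r\le i+m}\pi_r .
\end{equation}

\begin{lemma}\label{l:scale}
Let $f$ be a probability density that is positive and continuous on an
open interval $\mathcal I$ and vanishes outside it. Let $v_n\to\infty$
and $f_n(w)=v_n\pi_{\lfloor v_nw\rfloor}$. Suppose that
\begin{equation}\label{e:profile}
\liminf_{n\to\infty}\inf_{w\in\mathcal K}f_n(w)/f(w)\ge1
\quad\text{for every compact }\mathcal K\subset\mathcal I,
\end{equation}
and that $\kappa_nv_n\to\kappa\in[0,\infty]$. Let $s,t\ge0$.

(a) If $\kappa<\infty$, then
\[
H_n(\lfloor sv_n\rfloor,\lfloor tv_n\rfloor)\to
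\int E\inf_{-t\le r\le s}f(w-r)e^{W(\kappa r)}\,dw=P(T_+^f>s,\,T_-^f>t).
\]
Here $T^f_\pm=\inf\{r>0:\,f(Y\mp r)e^{\cE+W(\pm\kappa r)}\le f(Y)\}$,
where $Y$ has the density $f$ and is independent of $(\cE,W)$. Both
$T^f_\pm$ are a.s.\ positive and finite.

(b) If $\kappa=\infty$, then
$H_n(\lfloor s/\kappa_n\rfloor,\lfloor t/\kappa_n\rfloor)\to P(T_+>s,\,T_->t)$.
\end{lemma}

\begin{proof}
Since $f_n$ and $f$ are probability densities, \eqref{e:profile} implies
that $f_n\to f$ in $L^1$. Note that
\[
H_n(k,l)=\int E\min_{-l\le j\le k}f_n(w-j/v_n)e^{W(\kappa_nj)}\,dw .
\]
In (a), the limiting integrand vanishes unless
$[w-s,w+t]\subset\mathcal I$. So \eqref{e:profile}, the continuity of
$W$ and Fatou's lemma give the lower bound. For the upper bound, take a
finite set $G\subset[-t,s]$ containing $-t,0,s$. Keep in the minimum only
one $j$ within distance $1$ of $rv_n$ for each $r\in G$. By the $L^1$
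convergence, the upper limit is at most
$\int E\min_{r\in G}f(w-r)e^{W(\kappa r)}dw$. Now let $G$ increase to a
dense set.

Integrating out $\cE$ identifies the limit as $P(T_+^f>s,T_-^f>t)$. The
variables $T^f_\pm$ are positive by continuity. They are finite because
$P(T_\pm^f>s)\le\int\sqrt{f(w)f(w\mp s)}\,dw\to0$ as $s\to\infty$.

In (b) the claimed limit equals $E\inf_{-t\le r\le s}e^{W(r)}$. The upper
bound follows from \eqref{e:H2}. The lower bound follows from Fatou's
lemma as before, since now $j/v_n\to0$ uniformly.
\end{proof}

Flatness is condition \eqref{e:profile} with $v_n=n$ and
$f=\one_{(0,1)}$. In that case $T_+^f=\min(Y,T_+/\kappa)$ and
$T_-^f=\min(1-Y,T_-/\kappa)$.

\section{Proof of Proposition \ref{p:tv}}\label{s:prop}

We have $B_0=\{\sum_rc_rZ_r>x\}$. Consider the disjoint events
\[
E_i=B_0\cap\{c_iZ_i>\tau,\ |c_rZ_r|\le\tau\text{ for all }r\ne i\}.
\]
We first analyze these events, and then show that the rest of $B_0$ is
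negligible.

Given that $|c_rZ_r|\le\tau$ for all $r\ne i$, the variables $c_rZ_r$ are
independent and uniformly bounded, with summable absolute means. Their
sum therefore has all exponential moments, and tilting by it produces
the product of the laws $F_{r,\lambda}$. Hence, restricted to $E_i$, the
law of $(Z_r)_{r\ne i}$ has the density
\begin{equation}\label{e:dens}
L_n\,\phi_i(\lambda)^{-1}\,\Gamma_i(V_i)
\end{equation}
with respect to $\tilde P$, where
\[
L_n=e^{\Lambda(\lambda)-\lambda(x-y)},\qquad
\Gamma_i(v)=e^{-\lambda v}P\bigl(c_iZ_0>\max(\tau,y-v)\bigr).
\]
Let $w(v)$ be the point of $[\tau,y+\delta x]$ nearest to $y-v$, and put
\[
G_c(v)=e^{-\lambda v}\,\Fb(w(v)/c)\big/\Fb(y/c).
\]
We claim that
\begin{equation}\label{e:L1}
\sup_{i\in\bbz,\ c\in\cC_{16}}\tilde E|G_c(V_i)-1|\to0 .
\end{equation}

Since $\tilde EV_i^2\le Cn$, $y-\tau\sim\delta x$ and $n|h'(x)|\to0$,
Lemma \ref{l:tails}(a) shows that $G_c(V_i)\to1$ in probability,
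uniformly in $i$ and $c$. It remains to prove uniform integrability.

Let $|v|\le2\delta x$. The error term in Lemma \ref{l:tails}(a) satisfies
\[
|\psi|\le\frac{v^2}{16C_1n}+1,\qquad
|\psi|\le(12\delta+o(1))s_0|v|\le\frac{s_0|v|}8 .
\]
The first bound uses $n|h'(x)|\to0$ and $(\log n)^2/n\to0$. The second
uses $x^2|h'(x)|\le2D(x)$ and $\log n/n=o(s_0)$. Therefore
$G_c(v)\le Ce^{\chi(v)/4}$ for $-\delta x\le v\le y-\tau$. The same bound
holds for $v>y-\tau$, where $G_c$ decreases and $\chi$ increases. By
Lemma \ref{l:tilt}(c), the variables $G_c(V_i)\one(V_i\ge-\delta x)$ are
bounded in $L^2$.

On the remaining event, Lemma \ref{l:tilt}(c) and \eqref{e:rapid} give
\[
\tilde E[G_c(V_i);V_i<-\delta x]
\le2e^{C_1n\lambda^2}\frac{\Fb((y+\delta x)/c)}{\Fb(y/c)}
\le4\exp\Bigl\{C_1n\lambda^2-\frac\delta2\inf_{z\ge y}zh(z)\Bigr\}.
\]
If $\beta>0$, the infimum is equivalent to $y\lambda\to\infty$, and
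$n\lambda^2=o(y\lambda)$. If $\beta=0$, the infimum tends to infinity and
$n\lambda^2\to0$. In both cases the bound tends to $0$, and \eqref{e:L1}
follows.

For $i\in R$ we have $0\le\Gamma_i(v)\le\Fb(y/c_i)G_{c_i}(v)$, with
equality if $v\ge-\delta x$. So $\Gamma_i(V_i)/\Fb(y/c_i)\to1$ in
$L^1(\tilde P)$, uniformly in $i\in R$. When $V_i<y-\tau$, the
conditional law of $Z_i$ given $E_i$ and the other variables is the same
as under $P_i^*$. This event has $\tilde P$-probability tending to one.
By \eqref{e:dens}, in the total variation norm,
\begin{equation}\label{e:rel}
\bigl\|P(\,\cdot\cap E_i)-L_n\Fb(y/c_i)P_i^*\bigr\|=o\bigl(L_n\Fb(y/c_i)\bigr),
\quad\text{uniformly in }i\in R .
\end{equation}
For $i\notin R$ we have
\[
\Gamma_i(v)\le e^{-\lambda v}P(c_iZ_0>w(v))
\le\omega_i\sum_{r\in R}\Fb(y/c_r)G_{c_r}(v).
\]
Thus \eqref{e:L1} and Lemma \ref{l:tails}(c) give
\begin{equation}\label{e:irrel}
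\sum_{i\notin R}P(E_i)\le CL_n\Sigma(y)\sum_{i\notin R}\omega_i=o(L_n\Sigma(y)).
\end{equation}

The event $B_0\setminus\bigcup_iE_i$ is contained in $E'\cup E''$, where
\[
E'=\{|c_rZ_r|>\tau\text{ for at least two }r\},\qquad
E''=B_0\cap\{c_rZ_r\le\tau\text{ for all }r\}.
\]
Since $\Sigma(y)\ge\Fb(y)$ and $Q(y)-\lambda y=D(y)$,
\begin{equation}\label{e:lower}
\log(L_n\Sigma(y))\ge\Lambda(\lambda)-\lambda(x-y)-Q(y)+o(1)
=\Lambda(\lambda)-\lambda x-D(y)+o(1).
\end{equation}
The middle expression is $-(1+o(1))Q(x)$, because $n\lambda^2=o(Q(x))$.
On the other hand, $\sum_rP(|c_rZ_r|>\tau)\le Cn\Fb(\tau)\to0$, and so
\[
\log P(E')\le2\log(Cn\Fb(\tau))=-\bigl(2(1-\delta)^\beta+o(1)\bigr)Q(x).
\]
Hence $P(E')=o(L_n\Sigma(y))$. Next, the exponential Markov inequality
gives
\[
P(E'')\le e^{-\bar\lambda x}\prod_r\bigl(\phi_r(\bar\lambda)+P(c_rZ_r<-\tau)\bigr)
\le2e^{\Lambda(\bar\lambda)-\bar\lambda x}.
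\]
We have $\Lambda'=o(x)$ uniformly on $[0,\bar\lambda]$. By
\eqref{e:lower} and Lemma \ref{l:tilt}(b),
\[
\log\frac{P(E'')}{L_n\Sigma(y)}
\le-(1+o(1))(\bar\lambda-\lambda)x+D(y)+O(1)
=-(\delta/4+o(1))D(x)\to-\infty .
\]
Together with \eqref{e:rel} and \eqref{e:irrel}, this shows that
$P(B_0)\sim L_n\Sigma(y)$, and that the law of the noise given $B_0$ is
within $o(1)$ of $\sum_{i\in R}\Fb(y/c_i)P_i^*/\Sigma(y)$. Parts (c) and
(d) of Lemma \ref{l:tails} complete the proof. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:thm1}

Write $P_n(k,l)=P(J_n^+>k,J_n^-<-l\mid B_0)
=P(\bigcap_{-l\le j\le k}B_j\mid B_0)$. Both $P_n$ and $H_n$ are
nonincreasing in each argument.

Suppose first that $\alpha<\infty$. By Potter's bounds,
$\Fb(x/c)\le Cc\Fb(x)$ for $0<c\le1$. With Lemma \ref{l:weights}, this
gives $\sum_{c_i>0}\Fb(x/c_i)\sim na^\alpha\Fb(x)$. Also,
$\Fb(x/c_i)\sim a^\alpha\Fb(x)$ uniformly in $\eta n\le i\le(1-\eta)n$.
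So the weights are flat, and by Lemma \ref{l:scale},
$H_n(\lfloor sn\rfloor,\lfloor tn\rfloor)\to(1-s-t)_+$. By \eqref{e:WS},
$P_n$ has the same limit. The convergence is uniform, by monotonicity
and the continuity of the limit.

Now let $\alpha=\infty$. Fix $M>0$, put
$m=\min(n,\lfloor M/\kappa_n\rfloor)$, and let
\[
\mathcal G=\{(k,l):\,0\le k,l\le m,\ k+l\le n\}.
\]
Then $m\to\infty$ and $m\lambda^2=O(1)$. We first prove that
\begin{equation}\label{e:inG}
P_n(k_n,l_n)-H_n(k_n,l_n)\to0\quad\text{for every sequence }(k_n,l_n)\in\mathcal G .
\end{equation}
Below, $j$ ranges over $-l_n\le j\le k_n$. By Proposition \ref{p:tv} and
Lemma \ref{l:tails}(d), it is enough to show that, uniformly in $i\in R$,
\begin{equation}\label{e:each}
P_i^*\Bigl(\bigcap_jB_j\Bigr)
=E\min_j\frac{\pi_{i-j}}{\pi_i}e^{W(\kappa_nj)}+o(1).
\end{equation}

Construct $P_i^*$ from $\tilde P$ by replacing $Z_i$ with a new variable
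$Z^*$, whose conditional law is $F$ given $c_iZ^*>y-V_i$. Put
$\Delta_j^i=\Delta_j-(c_{i-j}-c_i)Z_i$, which depends only on
$(Z_r)_{r\ne i}$. After the replacement,
\[
B_j=\{c_{i-j}Z^*>y-V_i-\Delta_j^i\}.
\]
We have $|\Delta_j^i-\Delta_j|\le2|Z_i|$ and
$\kappa_n\sim2\sigma^2a^2\lambda^2$. By Lemma \ref{l:inv} and Brownian
scaling, there is a coupling in which
\begin{equation}\label{e:couple}
\max_j|\lambda\Delta_j^i-W(\kappa_nj)|\to0
\quad\text{in probability, uniformly in }i.
\end{equation}
By Lemmas \ref{l:tilt}(c) and \ref{l:inv}, the events
\[
\Omega_i=\{|V_i|\le M'\sqrt n,\ \max_j|\Delta_j^i|\le M'\sqrt m\}
\]
have probability as close to one as we wish, uniformly in $i$ and large
$n$, if the constant $M'$ is large enough.

On $\Omega_i$ all the thresholds $y-V_i-\Delta_j^i$ are positive, and so
is $Z^*$. The conditional probability of $\bigcap_jB_j$ given
$(Z_r)_{r\ne i}$ is therefore $\min_jp_j$, where
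\[
p_j=\frac{\Fb\bigl((y-V_i-\Delta_j^i)/c_{i-j}\bigr)}{\Fb\bigl((y-V_i)/c_i\bigr)}
\ \text{ if }c_{i-j}>0,\qquad p_j=0\ \text{ otherwise.}
\]
We compare $p_j$ with $p_j'=(\pi_{i-j}/\pi_i)e^{\lambda\Delta_j^i}$,
uniformly on $\Omega_i$. If $c_{i-j}\le0$, both vanish. If
$c_{i-j}\in\cC_{200}$, parts (a) and (d) of Lemma \ref{l:tails} give
$p_j=(1+o(1))p_j'$, since $\psi\to0$ for $|v|\le2M'\sqrt n$. In the
remaining case we use Lemma \ref{l:tails}(b) with $K=200$ for the
numerators. For the denominators we use $\Fb(u/c_i)\ge n^{-16}\Fb(u)/C$,
which holds for $|u-y|=o(n/\log n)$ by \eqref{e:q}. Since
$\lambda\Delta_j^i$ is bounded on $\Omega_i$, Lemma \ref{l:tails}(a) with
$c=1$ then shows that $p_j$ and $p_j'$ are both $O(n^{-9})$.

As $p_0=p_0'=1$, it follows that $\min_jp_j=\min_jp_j'+o(1)$ on
$\Omega_i$. The function $\min_j(\pi_{i-j}/\pi_i)e^{z_j}$ of a vector
$(z_j)$ with $z_0=0$ takes values in $[0,1]$. It changes by at most
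$e^\eta-1$ if each $z_j$ changes by at most $\eta$. Hence
\eqref{e:couple} implies \eqref{e:each}, on letting $n\to\infty$ and then
$M'\to\infty$. This proves \eqref{e:inG}.

If $(k,l)\notin\mathcal G$, there is $(k',l')\in\mathcal G$ with
$k'\le k$ and $l'\le l$ such that either $k'+l'=n$ or
$\max(k',l')=\lfloor M/\kappa_n\rfloor$. In the first case,
\eqref{e:H1} and \eqref{e:window} give
\[
H_n(k',l')\le\Pi_n(n)\,E\max_{|t|\le M}e^{W(t)}\to0,
\]
because a minimum of $n+1$ of the $\pi_r$ is at most $1/(n+1)$. In the
second case, \eqref{e:H2} and the bound
$E\min(1,e^{W(t)})\le Ee^{W(t)/2}=e^{-|t|/8}$ give
$H_n(k',l')\le e^{-M/8}+o(1)$. By \eqref{e:inG} and monotonicity, both
$P_n$ and $H_n$ are at most $e^{-M/8}+o(1)$ outside $\mathcal G$,
uniformly. Letting $M\to\infty$ completes the proof. \qed

\section{Proof of Theorem \ref{t:iff} and the corollaries}\label{s:thm2}

Corollary \ref{c:flat} follows at once from Theorem \ref{t:main} and
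Lemma \ref{l:scale} with $v_n=n$ and $f=\one_{(0,1)}$. Its case
$\kappa=0$ is the sufficiency in Theorem \ref{t:iff}(a). If
$\alpha<\infty$, then all the conditions in Theorem \ref{t:iff} hold. We
therefore assume that $\alpha=\infty$.

\begin{proof}[Necessity in Theorem \ref{t:iff}(a)]
Suppose that \eqref{e:WS} holds. By Theorem \ref{t:main},
$H_n(\lfloor sn\rfloor,0)\to1-s$ for $0<s<1$. A direct computation gives
$E\min(1,e^{W(t)})=2-2\Phi(\sqrt t/2)$, where $\Phi$ is the standard
normal distribution function. If $n\kappa_n\to\kappa\in(0,\infty]$ along
a subsequence, then \eqref{e:H2} yields
\[
1-s\le2-2\Phi(\sqrt{\kappa s}/2),
\]
which is false for small $s$. Hence $n\kappa_n\to0$, that is,
$\sqrt n\,h(n)\to0$.

Let $0<\eta<1/2$ and $m=\lfloor(1-\eta/2)n\rfloor$. By \eqref{e:H1},
$\Pi_n(m)\to\eta/2$. The sum in \eqref{e:window} has $\eta n/2+O(1)$
terms, and each of its intervals contains $[\eta n,(1-\eta)n]$.
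Therefore
\[
\eta/2\le(\eta n/2+O(1))\min_{\eta n\le i\le(1-\eta)n}\pi_i+o(1),
\]
which is \eqref{e:flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}(b)]
Here $a=1$. Let $\mu$ be the measure on $\bbz$ with the masses $A_k$, so
that $\gamma_{in}=\mu([-i,n-i))$. Put $d_n=\mu(\{n\le|k|<2n\})$ and
$e_n=1/(nh(n))$. Then \eqref{e:dyadic} reads $d_n=o(e_n)$. By the regular
variation of $h$, for $1/2\le c'\le c\le2$,
\begin{equation}\label{e:comp}
\frac{c-c'}{Ce_n}\le Q(u_n/c')-Q(u_n/c)\le\frac{C(c-c')}{e_n}.
\end{equation}

Suppose that $d_n=o(e_n)$. Then $\mu(\{\eta n\le|k|<2n\})=o(e_n)$ for
every $\eta>0$. Let $\bar c=\mu(\{|k|<2n\})/g_n$. We have $c_i\le\bar c$
for $-N\le i\le n+N$, and $c_i=\bar c-o(e_n)$ uniformly in
$\eta n\le i\le(1-\eta)n$. By Lemma \ref{l:tails}(d), the denominator in
\eqref{e:pi} is at most $(1+o(1))n\Fb(u_n/\bar c)$. By \eqref{e:comp},
the numerators with $\eta n\le i\le(1-\eta)n$ are uniformly equivalent to
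$\Fb(u_n/\bar c)$. So the weights are flat.

Conversely, let the weights be flat. Then
$\sum_{0\le i<n}|\pi_i-1/n|\to0$. Hence $n\pi_i\to1$ uniformly over a set
of ``good'' indices that omits only $o(n)$ points of $[0,n)$. If $i<i'$
are good and their distances from $0$ and $n$ tend to infinity, then
\eqref{e:comp} gives
\begin{equation}\label{e:shift}
\mu([-i',-i))-\mu([n-i',n-i))=\gamma_{i'n}-\gamma_{in}=o(e_n).
\end{equation}
Let $m\to\infty$ and $n=Km$, with $K=11$ or $K=13$. Choose good indices
with $m/2<n-i'\le m$ and $2m\le n-i<5m/2$. By \eqref{e:shift},
\[
\mu([m,2m))\le\mu\bigl((m/2-Km,\ 5m/2-Km)\bigr)+o(e_m).
\]
For the two values of $K$, the intervals on the right are disjoint
subsets of $(-16m,-8m]$. So $2\mu([m,2m))\le\mu((-16m,-8m])+o(e_m)$. The
choice $m/2<i<m$, $2m\le i'<5m/2$ gives in the same way
$2\mu((-2m,-m])\le\mu([8m,16m))+o(e_m)$. Adding the two bounds, we obtain
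for every $\eta>0$ and all large $m$,
\[
d_m\le d_{8m}/2+\eta e_m .
\]
Also $e_{8m}\le3e_m/2$ for large $m$, and $(d_m)$ is bounded. Iteration
gives $d_m\le\eta e_m\sum_{r\ge0}(3/4)^r=4\eta e_m$. Hence
$d_m=o(e_m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:power}]
Here $u_n=x$, and $\kappa_n$ is equivalent to a positive multiple of
$n^{2\beta-2}$. If $\rho>\beta$, then \eqref{e:dyadic} holds and
Corollary \ref{c:flat} applies.

Let $\rho\le\beta$ and $v_n=n^{1-\beta+\rho}$. For $i<0$ we have
$\gamma_{in}\le\cA-A_0$, so $c_i\le c^*$ for some constant $c^*<1$. By
\eqref{e:rapid}, these indices contribute at most
$Cn\Fb(x/c^*)=o(\Fb(x))$ to the denominator in \eqref{e:pi}. For
$i\ge n$ we have $c_i=0$. For $0\le i<n$,
\[
1-c_i=g_n^{-1}\sum_{k=n-i}^{n-1}A_k\ge\frac{i\,n^{-1-\rho}}C .
\]
From $q_x(c)=\int_1^{1/c}xh(xt)\,dt$ we get $q_x(c)\ge n^\beta(1-c)/C$
for all $c\in(0,1]$, and $q_x(c)\sim h_*x^\beta(1-c)$ as $n\to\infty$ and
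$c\uparrow1$. Therefore $q_x(c_i)\ge i/(Cv_n)$ and, locally uniformly in
$w$,
\[
q_x(c_{\lfloor v_nw\rfloor})\to\varphi(w):=
\begin{cases}
\theta w,\quad 0<w<\infty,&\text{if }\rho<\beta,\\
\theta\bigl((1-w)^{-\rho}-1\bigr)/\rho,\quad 0<w<1,&\text{if }\rho=\beta .
\end{cases}
\]
By dominated convergence, \eqref{e:profile} holds with $f$ proportional
to $e^{-\varphi}$. The sequence $\kappa_nv_n$ has a limit
$\kappa\in[0,\infty]$. By Theorem \ref{t:main} and Lemma \ref{l:scale},
the vector $(J_n^+,-J_n^-)/v_n$ converges to $(T_+^f,T_-^f)$ if
$\kappa<\infty$, and $\kappa_n(J_n^+,-J_n^-)$ converges to $(T_+,T_-)$ if
$\kappa=\infty$. In both cases the scale is of order $n^\zeta$. If
$\rho<\min(\beta,1-\beta)$, then $\kappa=0$, and
\[
P(T_+^f>s,T_-^f>t)=\int_s^\infty\theta e^{-\theta(w+t)}\,dw=e^{-\theta(s+t)}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bounded}]
The assumption on $(b_m)$ means that $a<1$. Put $c^*=(1+a)/2$. By
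\eqref{e:bulk}, there is $N$ such that $c_i\le c^*$ outside the set
$\mathcal N=[-N,N]\cup[n-N,n+N]$. By \eqref{e:rapid} and
$zh(z)/\log z\to\infty$,
\[
\sum_{i\notin\mathcal N}\pi_i\le Cn\,\Fb(u_n/c^*)/\Fb(u_n)\to0 .
\]
Any $2N+2$ consecutive integers include one outside $\mathcal N$, so
$\Pi_n(2N+1)\to0$. By \eqref{e:H1}, both $H_n(2N+1,0)$ and $H_n(0,2N+1)$
tend to $0$. Theorem \ref{t:main} gives
$P(J_n^+-J_n^-\le4N+2\mid B_0)\to1$.
\end{proof}

\appendix
\section*{Appendix: proof of Lemma \ref{l:tilt}}

(a) The main step is the bound
\begin{equation*}
E\bigl[(1+|Z_0|)^4e^{\bar\lambda\min(|Z_0|,\tau)}\bigr]\le C. \tag{A.1}
\end{equation*}
Fix $z_0$ such that $D$ is positive and increasing on $[z_0,\infty)$. For
$z_0\le z\le\tau$ put
\[
I(z)=\frac{Q(z)}z-\frac{Q(x)}x=\int_z^x\frac{D(t)}{t^2}\,dt .
\]
Then $I(z)\ge D(z)(1/z-1/x)\ge\delta D(z)/z$. Also
$I(z)\ge I(\tau)\ge\delta s_0/2$, since $D(\tau)\ge D(x)/2$. Hence
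\[
Q(z)-\bar\lambda z=z\bigl(I(z)-\delta s_0/4\bigr)\ge zI(z)/2\ge\delta D(z)/2 .
\]
For $z>\tau$ this gives
$Q(z)-\bar\lambda\tau\ge Q(z)-Q(\tau)+\delta D(\tau)/2$. Recall that
$D(z)/\log z\to\infty$ and $zh(z)\to\infty$. So there is $z_1$, not
depending on $n$, such that
\[
Q(z)-\bar\lambda\min(z,\tau)\ge6\log z\quad\text{for all }z\ge z_1 .
\]
Since $P(|Z_0|\ge z)\le Ce^{-Q(z)}$ for large $z$, summing over the
events $\{p\le|Z_0|<p+1\}$, $p=0,1,\dots$, proves (A.1).

Let $|c|\le1$ and $|t|\le\bar\lambda$. On the event $\{|cZ_0|\le\tau\}$
we have $|tcZ_0|\le\bar\lambda\min(|Z_0|,\tau)$. By Taylor's formula and
(A.1), for $p=0,1,2$,
\[
E\bigl[Z_0^pe^{tcZ_0};|cZ_0|\le\tau\bigr]
=EZ_0^p+tc\,EZ_0^{p+1}+O\bigl(c^2(t^2+n^{-2})\bigr).
\]
The term with $n^{-2}$ accounts for removing the truncation, since
$E[(1+|Z_0|)^3;|cZ_0|>\tau]\le c^2\tau^{-2}E(1+|Z_0|)^5$. This expansion
and (A.1) give the claims about $\phi_r$ and $F_{r,t}$. Summing over $r$,
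and using $\sum_r|c_r|\le Cn$, gives the claims about $\Lambda$ and
$\Lambda'$.

(b) By (a), $\Lambda'(t)=o(x)$ uniformly in $0\le t\le\bar\lambda$. The
regular variation of $|h'|$ then gives, uniformly in such $t$,
\[
h(x-\Lambda'(t))=h(x)+o(x|h'(x)|)=h(x)+o(s_0).
\]
The continuous function $t-h(x-\Lambda'(t))$ is thus negative at $0$ and
positive at $\bar\lambda$. Let $\lambda$ be its smallest zero in
$(0,\bar\lambda)$, and put $y=x-\Lambda'(\lambda)$. Then $y\sim x$,
$\lambda=h(y)\sim h(x)$ and $\lambda=h(x)+o(s_0)$. The bound on $|x-y|$
follows from (a).

(c) The sum $\sum_rc_rZ_r$ has mean $\Lambda'(\lambda)=x-y$ under
$\tilde P$. So $V_i$ has mean $O(\lambda)$ and variance at most $Cn$. By
(a), $0\le\sum_{r\ne i}(\log\phi_r)''(t)\le Cn$ for $|t|\le\bar\lambda$.
Therefore
\[
\tilde Ee^{sV_i}\le2e^{C_1ns^2}\quad\text{whenever }|\lambda+s|\le\bar\lambda .
\]
This range contains $s=-\lambda$ and, by (b), all $|s|\le s_0$. For
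$v>0$, Markov's inequality with $s=\pm\min(v/(2C_1n),s_0)$ gives
$\tilde P(|V_i|>v)\le4e^{-\chi(v)}$. Integrating this bound shows that
$\tilde Ee^{\chi(V_i)/2}\le C$. \qed

\end{document}
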